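\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PoA}{\mathrm{PoA}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Feq}{\mathcal{F}_{\mathrm{eq}}}

\title{The Exact Price of Anarchy in Network Formation\\ for Hiring and Opportunity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the professional networking game of Dwork, Hays, Kleinberg and Raghavan, people pay for links along which surplus job opportunities are passed at random. With costly links, the price of anarchy of this game was known only up to an interval that does not shrink as the population grows. We determine it for all parameters. The worst equilibria are regular in one part of the parameter space. In the other part they consist of copies of a complete bipartite graph $K_{d,d+1}$, and are strictly worse than every regular equilibrium.

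For $n$ individuals, our closed formula is correct up to a factor between $1-6/n$ and $1+2/n$, whatever the other parameters are. The order of this error is optimal, and for many finite populations we show that there is no error at all. The formula extends to arbitrary distributions of opportunities, subject to a parity condition that cannot be dropped. For populations with several types of individuals, we express the asymptotic price of anarchy as the ratio of two finite linear programs.
\end{abstract}

\section{Introduction}

Someone who hears about more jobs than she can take may pass the rest to her contacts. This is a reason to make contacts, but each new contact also dilutes the prospects of her old ones. Dwork, Hays, Kleinberg and Raghavan~\cite{DHKR} formalized this tension as the Professional Networking Game (PNG). They showed that strategic individuals form too many links, and they measured the damage by the price of anarchy.

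When links are free, they computed the asymptotic price of anarchy. When links are costly, their theorem gives lower and upper bounds. The lower bound comes from regular equilibria, and the upper bound from the fact that almost all neighbors have degrees within one of each other. This leaves open whether irregular equilibria can really be worse, and by how much. The gap can be wide. If each person draws zero or two opportunities with equal probability and links cost $1/10$, their bounds allow every value from $1$ to $1.43$. We will see that the answer is $26/23$.

\paragraph{Our contributions.}
Theorem~\ref{thm:main} and Corollary~\ref{cor:png} give the price of anarchy in closed form. Let $d$ be the largest degree at which the members of a regular network are willing to keep their links. One explicit inequality decides whether the members of $K_{d,d+1}$ are also willing to keep theirs. If they are, the average utility in the worst equilibrium is asymptotically that of $K_{d,d+1}$. If they are not, it is that of a $d$-regular graph.

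We go beyond closing the asymptotic gap in three ways. First, in the PNG our relative error is at most $6/n$ uniformly in all parameters, so the link cost may be zero or depend on $n$. In Section~\ref{sec:finite} we show that the error often vanishes. Second, we remove the assumption that a person draws at most two opportunities. This requires identifying the efficient networks for an arbitrary distribution, and we prove that regular networks are always optimal. Third, in Section~\ref{sec:hetero} we treat populations in which different people have different distributions. Section~\ref{sec:friction} draws consequences for a platform that controls the cost of linking. All proofs are in the appendices.

\section{Related work}

Two lines of research are relevant. The first concerns the model itself. Our starting point is \cite[Theorem~4.8]{DHKR}, which we recall after Corollary~\ref{cor:png}. That paper also introduces the game with general distributions, proves a homophily result for it, and proposes its fuller analysis as future work. Dwork, Hays, Hu, Immorlica and Perdomo~\cite{DHHIP} study a version with two groups, focusing on inequality and link recommendations. We borrow an idea used in both papers: individuals who would each welcome a link to the other must already be adjacent, so they form a small clique. The regular equilibria, the efficiency of matchings in the PNG, and the degree bound $d+1$ for all but boundedly many individuals are also from \cite{DHKR}. The main new ingredients here are the bipartite equilibria and an accounting argument that matches them.

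The second line concerns strategic network formation more broadly. Pairwise stability and the co-author model, an early example of links that dilute other links, are due to Jackson and Wolinsky~\cite{JW}. Buechel and Hellmann~\cite{BH} relate negative externalities to over-connection in general. Calv\'o-Armengol~\cite{CA} studies the formation of job contact networks in a related model and shows that equilibria sustain only moderate asymmetry. Our results show that, in the PNG, a degree difference of one already changes worst-case welfare. Lichter, Griffin and Friesz~\cite{LGF} find worst stable networks in other formation games by integer programming. Our programs in Section~\ref{sec:hetero} are linear, and their size is independent of the population.

\section{A model of opportunity transfer}

We use the model of \cite{DHKR}. A network is a simple graph $([n],E)$ with $n\ge2$. Individual $i$ has neighbor set $N_i$ and degree $d_i$.

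\paragraph{Opportunities and utilities.}
Everyone independently draws a number of opportunities distributed as a nonnegative integer random variable $X$. We assume that $q:=\Prob[X=0]$ and $p:=\Prob[X\ge2]$ are positive. A person can use one opportunity. She passes her surplus $Y=\max\{X-1,0\}$ to distinct, uniformly random neighbors, and anything left over is lost. A person of degree $k\geq 1$ therefore supplies a given neighbor with probability
\[
h_k:=\E\min\{1,Y/k\}.
\]
Put $a_k:=1-h_k$. Having an opportunity is worth $1$, and a link costs each endpoint $\gamma\ge0$, so expected utilities are
\[
u_i(E)=1-qP_i-\gamma d_i,\qquad\text{where}\quad P_i:=\prod_{j\in N_i}a_{d_j}.
\]
Let $M\in\{1,2,\dots,\infty\}$ be the supremum of the support of $Y$. The \emph{PNG} is the case $M=1$, in which $h_k=p/k$. We do not need the assumption $p\le q$ of \cite{DHKR}.

\paragraph{Equilibrium concept.}
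Say that $i$ \emph{wants} a non-neighbor $j$ if, for some possibly empty $S\subseteq N_i$,
\[
u_i\big((E\cup\{ij\})\setminus\{i\ell:\ell\in S\}\big)>u_i(E).
\]
A network is a defection-free pairwise Nash equilibrium, or simply an \emph{equilibrium}, if
\begin{enumerate}
\item[(E1)] nobody strictly gains by deleting one of her links, and
\item[(E2)] no two non-adjacent individuals want each other.
\end{enumerate}
As in the formal definitions of \cite{DHKR,DHHIP}, each party evaluates a new link taking only her own deletions into account.

\paragraph{Price of anarchy.}
The \emph{welfare} of a network is $\sum_iu_i$, and a network of maximum welfare is \emph{efficient}. The price of anarchy~\cite{KP}, written $\PoA$, is the maximum welfare divided by the minimum welfare of an equilibrium. If $\gamma>qp$, every link costs both endpoints more than it brings them. The empty network is then efficient and is the only equilibrium, so $\PoA=1$. Except in Section~\ref{sec:hetero}, we therefore assume $0\le\gamma\le qp$.

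\paragraph{Notation.}
Let
\[
g:=\gamma/q,\qquad A_k:=a_k^k\quad(A_0:=1),\qquad r_k:=h_ka_k^{k-1},\qquad U_k:=1-qA_k-\gamma k .
\]
In a $k$-regular network, everyone has utility $U_k$ and each link has marginal benefit $qr_k$. Define
\[
d:=\max\{k: 1\le k\le n-1,\ r_k\ge g\},\qquad \kappa:=\min\{M,d\}.
\]
The maximum exists because $r_1=p\ge g$. For a fixed distribution and fixed $\gamma>0$, the number $d$ is independent of $n$ once $n$ is large. In the PNG, $\kappa=1$.

\section{Equilibrium and efficiency analysis}

We first treat identical individuals with an arbitrary distribution. We then look more closely at finite populations, and finally allow several types.

\subsection{Identical individuals.}

\paragraph{Equilibrium networks.}
In $K_{d,d+1}$, a link has marginal benefit $qh_da_d^d$ to its endpoint of degree $d+1$ and $qh_{d+1}a_{d+1}^{d-1}$ to its endpoint of degree $d$. We call the parameters \emph{unbalanced} if
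\begin{equation}\label{eq:unb}
d\le n-2\qquad\text{and}\qquad g\le\min\big\{h_da_d^{d},\ h_{d+1}a_{d+1}^{d-1}\big\},
\end{equation}
and \emph{balanced} otherwise. Although this condition comes from one graph, it governs all equilibria.

\begin{proposition}\label{prop:degree}
In every equilibrium, all degrees are at most $d+1$, and no two individuals of degree $d+1$ are adjacent. If the parameters are balanced, all degrees are at most $d$.
\end{proposition}

The proposition has no exceptional individuals and holds for every $n$. Now define
\begin{equation}\label{eq:W}
W:=\begin{cases}
U_d&\text{in the balanced case},\\[4pt]
1-\dfrac{q\big((d+1)a_{d+1}^d+d\,a_d^{d+1}\big)+2\gamma d(d+1)}{2d+1}&\text{in the unbalanced case}.
\end{cases}
\end{equation}
The second expression is the average utility in $K_{d,d+1}$. In the unbalanced case it is strictly smaller than $U_d$ (Lemma~\ref{lem:gap}). To construct equilibria on exactly $n$ individuals we use the condition
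\begin{equation}\label{eq:parity}
nd\text{ is even},\qquad\text{or}\qquad d=1,\qquad\text{or}\qquad r_{d-1}\ge g.
\end{equation}
It holds for every $n$ whenever $\E Y\le1$ (Lemma~\ref{lem:h}). In particular, it always holds in the PNG.

\begin{proposition}\label{prop:worst}
Every equilibrium has welfare at least $nW-2\kappa^2qp$. If \eqref{eq:parity} holds, there is an equilibrium with welfare at most $nW+5\kappa qp$.
\end{proposition}

The idea is as follows. Outside one clique, a person can fall below $U_d$ only by having neighbors of degree $d+1$. Those neighbors form an independent set, which limits their number. The harm they do is convex in how many of them a person has, so it is largest when each person has only such neighbors or none. That is the situation in $K_{d,d+1}$.

\paragraph{Efficient networks.}
For general distributions, matchings need not be efficient, and $A_k$ need not be monotone in $k$. Still, a planner cannot beat the best regular network by mixing degrees. Let $U^*:=\max_{0\le k\le n-1}U_k$.

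\begin{proposition}\label{prop:opt}
The maximum welfare lies between $nU^*-\kappa qp$ and $nU^*$, and it equals $nU^*$ when $n$ is even. In the PNG, $U^*=U_1$.
\end{proposition}

\paragraph{The price of anarchy.}
These propositions combine to give our main result.

\begin{theorem}\label{thm:main}
For every opportunity distribution, every $0\le\gamma\le qp$, and every $n\ge2$ satisfying \eqref{eq:parity},
\[
\Big(1-\frac{6\kappa}{n}\Big)\frac{U^*}{W}\ \le\ \PoA\ \le\ \Big(1+\frac{2\kappa^2}{n}\Big)\frac{U^*}{W}.
\]
\end{theorem}

Substituting $h_k=p/k$ gives an unconditional statement about the original game.

\begin{corollary}\label{cor:png}
In the PNG, for all $n\ge2$, all $q,p$, and all $0\le\gamma\le qp$,
\[
\Big(1-\frac6n\Big)\frac{1-q(1-p)-\gamma}{W}\ \le\ \PoA\ \le\ \Big(1+\frac2n\Big)\frac{1-q(1-p)-\gamma}{W}.
\]
Here $d$ is the largest integer in $[1,n-1]$ with $\frac{\gamma}{qp}\le\frac1d(1-\frac pd)^{d-1}$. If $d\le n-2$ and
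\[
\frac{\gamma}{qp}\le\min\Big\{\frac1d\Big(1-\frac pd\Big)^d,\ \frac1{d+1}\Big(1-\frac p{d+1}\Big)^{d-1}\Big\},
\]
then
\[
W=1-q\,\frac{(d+1)\big(1-\frac p{d+1}\big)^d+d\big(1-\frac pd\big)^{d+1}}{2d+1}-\gamma\,\frac{2d(d+1)}{2d+1}.
\]
Otherwise, $W=1-q(1-\frac pd)^d-\gamma d$.
\end{corollary}

For comparison, \cite[Theorem~4.8]{DHKR} fixes $0<\gamma\le qp$ and places the price of anarchy, up to $o(1)$, between the minimum and the maximum of
\[
\frac{1-q(1-p)-\gamma}{1-q\big(1-\frac{p}{d+\delta_1+\delta_2}\big)^{d+\delta_1}-\gamma(d+\delta_1)}
\qquad\text{over }\delta_1,\delta_2\in[0,1].
\]
The value at $\delta_1=\delta_2=0$ is thus correct exactly for balanced parameters. The upper end is never correct, since already the denominator at $(\delta_1,\delta_2)=(0,1)$ is smaller than $W$, by \eqref{eq:gap} below. For $p=q=1/2$ and $\gamma=1/10$, the interval contains $[1,234/163]$. These parameters are unbalanced with $d=1$. Disjoint three-person paths are asymptotically worst, and $\PoA\to26/23$.

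\subsection{Finite populations.}\label{sec:finite}

The error in Corollary~\ref{cor:png} has the right order. Take $p=q=1/2$, $\gamma=0.09$ and $n\ge4$ even. The parameters are balanced with $d=2$ and $W=0.53875$. A cycle on $n-1$ people together with an isolated person is an equilibrium, since $h_3<g$, and its welfare is $nW-0.03875$. In the PNG with $d\le n-2$, isolated people turn out to be the only possible cause of such a shortfall.

\begin{theorem}\label{thm:finite}
Consider the PNG with $d\le n-2$.
\begin{enumerate}
\item[(a)] Every equilibrium with no isolated individual has welfare at least $nW$.
\item[(b)] Suppose that $\gamma(d+2)<qp$ and $n$ is even. In the unbalanced case, suppose also that $2d+1$ divides $n$. Then $\PoA=(1-q(1-p)-\gamma)/W$ exactly.
\end{enumerate}
\end{theorem}

The inequality $\gamma(d+2)<qp$ holds whenever $d\ge4/p$, so (b) covers all sufficiently small positive costs. For general distributions, by contrast, a single extra person can matter even in the limit. The next result shows that \eqref{eq:parity} cannot be removed from Theorem~\ref{thm:main}.

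\begin{proposition}\label{prop:parity}
Let $X=3$ with probability $0.99$ and $X=0$ otherwise, and let $\gamma=0.0007$. Then $\PoA$ tends to $U_1/U_3>1$ along even $n$, and to $1$ along odd $n$.
\end{proposition}

\subsection{Generalizing to several types.}\label{sec:hetero}

Now fix $\gamma>0$ and finitely many types $\theta$ with rational population shares $\pi_\theta$. Each type has its own distribution, with $q_\theta,p_\theta>0$ and transfer probabilities $h_{\theta,k}$. Choose an integer $D_0\ge1/\gamma$ with $h_{\theta,D_0}<\gamma$ for all $\theta$.

A \emph{class} is a pair $(\theta,k)$ of a type and a degree $0\le k\le D_0$. A \emph{profile} $\sigma$ consists of a class $c(\sigma)=(\theta,k)$ and the numbers $\nu_t(\sigma)$ of neighbors in each class $t$ of positive degree, where $\sum_t\nu_t(\sigma)=k$. A person with this profile has utility
\[
u(\sigma)=1-q_\theta\prod_t(1-h_t)^{\nu_t(\sigma)}-\gamma k .
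\]
The profile is \emph{stable} if she gains neither by deleting a link, nor by adding a link with transfer probability $h_{\theta,k+1}$ while possibly deleting others. Let $\F$ be the polytope of vectors $x=(x_\sigma)\ge0$ such that
\[
\sum_{\sigma\text{ of type }\theta}x_\sigma=\pi_\theta\quad\text{for all }\theta,
\qquad
\sum_{c(\sigma)=s}\nu_t(\sigma)x_\sigma=\sum_{c(\sigma)=t}\nu_s(\sigma)x_\sigma\quad\text{for all classes }s,t.
\]
Let $\Feq\subseteq\F$ consist of the vectors supported on stable profiles.

\begin{theorem}\label{thm:hetero}
Let $n\to\infty$ through the sizes for which all $n\pi_\theta$ are integers and an equilibrium exists. Then
\[
\limsup\PoA=\frac{\max_{x\in\F}\sum_\sigma u(\sigma)x_\sigma}{\min_{x\in\Feq}\sum_\sigma u(\sigma)x_\sigma}.
\]
These sizes include all multiples of some integer $N$, and along those multiples $\PoA$ converges to this value.
\end{theorem}

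Condition (E2) concerns every pair of individuals. The theorem holds because, in a large population, it can be replaced by a condition on each individual separately.

\section{Varying friction}\label{sec:friction}

A platform can change $\gamma$ by making it easier or harder to connect. In \cite[Section~6.1]{DHKR}, this intervention is analyzed for regular equilibria of the PNG, whose worst welfare drops each time a falling cost makes $d$ increase. Formula \eqref{eq:W} covers all equilibria and reveals a second family of drops. In a large population, the costs with a given $d$ are those with $r_{d+1}<g\le r_d$, and the unbalanced ones are those with
\[
r_{d+1}<g\le\min\{a_dr_d,\ r_{d+1}/a_{d+1}\}.
\]
This window is nonempty whenever $p\le d/(d+1)$, because $x(1-x)^d$ increases on $[0,1/(d+1)]$. In particular it is nonempty for every $d$ if $p\le q$. As the cost falls into the window, worst-case welfare drops discontinuously although $d$ does not change.

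It is also observed in \cite{DHKR} that the asymptotic price of anarchy is discontinuous at $\gamma=0$. Because our bounds are uniform, they describe the whole transition, which takes place at costs of order $1/n$.

\begin{corollary}\label{cor:cross}
In the PNG with $p,q$ fixed, if $n\to\infty$ and $\gamma\to0$ at any relative rate, then
\[
\PoA=\frac{1-q(1-p)}{1-qe^{-p}-\min\{n\gamma,\ qpe^{-p}\}}+o(1).
\]
\end{corollary}

\section{Discussion and future directions}

Two kinds of network, regular graphs and $K_{d,d+1}$, account for the price of anarchy among identical individuals. Several questions remain. We have not found the exact finite-population value for every $n$, nor the limit along odd $n$ for those general distributions where \eqref{eq:parity} fails. With several types we have linear programs rather than a closed formula, and it would be useful to understand their optimal solutions.

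We have also not treated the informed game of \cite{DHKR}, in which opportunities go only to people who drew none. Short cycles make transfers dependent there, so utilities are no longer determined by the degrees of neighbors. Finally, the two sides of $K_{d,d+1}$ have different utilities, which suggests that these graphs also matter for the exact worst-case Gini coefficient.

\appendix

\section{Technical lemmas}

It is convenient to work with the \emph{loss} $L_i:=P_i+gd_i$, so that $u_i=1-qL_i$. Correspondingly, put
\[
\Lambda_k:=A_k+gk,\qquad \Lambda:=(1-W)/q,\qquad \mu_k:=kh_k=\E\min\{k,Y\}.
\]

\begin{lemma}\label{lem:h}
\begin{enumerate}
\item[(a)] The sequence $h_k\in(0,1)$ is nonincreasing and tends to $0$. The sequence $\mu_k$ is nondecreasing, and $\mu_d\le\kappa p$.
\item[(b)] If $h_k=h_{k+1}$, then $h_1=\dots=h_{k+1}$.
\item[(c)] For $k\ge M$, we have $h_k=\E Y/k$ and $A_k\le A_{k+1}$.
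\item[(d)] If $\E Y\le1$, then $r_k$ is decreasing.
\item[(e)] In the PNG, $e^{-p}\le a_k^{k-1}\le1-p/2\le\frac e2e^{-p}$ for $k\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the definitions, $h_1=p\le 1-q$, and dominated convergence. For (b), note that $h_k>h_{k+1}$ exactly when $\Prob[1\le Y\le k]>0$. For (c), $(1-\E Y/k)^k$ increases for $k>\E Y$, and $\E Y\le pM<M$ when $M$ is finite. For (d), we have $h_k\le1/k$, and $x(1-x)^{k-1}$ increases on $[0,1/k]$. Hence $r_{k+1}<h_{k+1}a_{k+1}^{k-1}\le r_k$. For (e), the derivative of $(x-1)\log(1-p/x)$ is $\log(1-\frac px)+\frac px\cdot\frac{x-1}{x-p}<0$, so $a_k^{k-1}$ decreases to $e^{-p}$, as noted in \cite{DHKR}. The last inequality holds because $e^p(1-p/2)$ increases on $[0,1]$.
\end{proof}

For $j\in N_i$, the \emph{value} of this link to $i$ is
\[
\val_i(j):=h_{d_j}\prod_{\ell\in N_i\setminus\{j\}}a_{d_\ell}=P_i\,h_{d_j}/a_{d_j}.
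\]
It is smallest for a neighbor of largest degree. Say that $i$ \emph{accepts} a number $z$ if $zP_i>g$, or if $z>h_{d_\ell}$ for some $\ell\in N_i$. Call $i$ \emph{settled} if she does not accept $h_{d_i+1}$.

\begin{lemma}\label{lem:inc}
Condition (E1) holds if and only if $\val_i(j)\ge g$ for all $i$ and $j\in N_i$. When it holds:
\begin{enumerate}
\item[(a)] nobody gains by deleting a set of links, and in particular $u_i\ge1-q\ge p$;
\item[(b)] $i$ wants a non-neighbor $j$ if and only if $i$ accepts $h_{d_j+1}$;
\item[(c)] two settled individuals never want each other.
\end{enumerate}
\end{lemma}

\begin{proof}
Deleting $ij$ increases $L_i$ by $\val_i(j)-g$. It also increases the values of $i$'s other links, which gives (a). If $i$ accepts $h_{d_j+1}$, she gains by adding $j$ or by substituting $j$ for a neighbor. If she does not, adding $j$ alone is no gain. Adding $j$ while deleting a set $S\ni\ell$ is then no better than just deleting $S\setminus\{\ell\}$, which is no gain by (a). This proves (b). For (c), if $h_{d_j+1}\le h_{d_i+1}$ and $i$ is settled, then $i$ does not want $j$.
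\end{proof}

\begin{lemma}\label{lem:all}
Suppose that, in an equilibrium, $i$ wants all her non-neighbors and $h_{d_i+1}>h_{d_i+2}$. Then all degrees are at most $d_i+1$.
\end{lemma}

\begin{proof}
An individual $v$ of degree at least $d_i+2$ has a neighbor $j\notin N_i\cup\{i\}$. Since $h_{d_i+1}>h_{d_v}$, this $j$ wants $i$, contradicting (E2).
\end{proof}

\begin{lemma}\label{lem:gap}
Let $\Delta:=a_{d+1}^d-A_d$. In the unbalanced case,
\begin{equation}\label{eq:gap}
(2d+1)(\Lambda-\Lambda_d)=(d+1)\Delta-d(h_dA_d-g),
\end{equation}
and this number lies in $(0,\mu_d]$.
\end{lemma}

\begin{proof}
The identity is a rearrangement of \eqref{eq:W}. Since $d\le n-2$, we have $g>r_{d+1}$. So the right side exceeds $\phi(a_{d+1})-\phi(a_d)\ge0$, where $\phi(a)=(2d+1)a^d-da^{d+1}$ is increasing on $[0,1]$. By \eqref{eq:unb}, the right side is at most $(d+1)\Delta\le(d+1)d(h_d-h_{d+1})\le dh_d$. The last step uses $\mu_d\le\mu_{d+1}$.
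\end{proof}

\section{Deferred proofs}

We repeatedly use the standard fact that a $k$-regular graph on $n$ vertices exists when $k<n$ and $nk$ is even.

\begin{proof}[Proof of Proposition~\ref{prop:degree}]
Suppose the maximum degree $D$ exceeds $d$. Then $2\le D\le n-1$ and $r_D<g$. Let $v$ have degree $D$. Each neighbor $j$ satisfies $g\le\val_v(j)\le h_{d_j}a_D^{D-1}$, so $h_{d_j}>h_D$. Hence all neighbors of $v$ have degree at most $D-1$, and $h_{D-1}>h_D$ by Lemma~\ref{lem:h}(b).

Every neighbor of $v$ therefore accepts $h_{D-1}$. If all $D$ neighbors had degree at most $D-2$, then (E2) would force them to be pairwise adjacent, which is impossible with those degrees. So some neighbor $j$ has degree $D-1$, and
\[
g\le\val_v(j)\le h_{D-1}a_{D-1}^{D-1}\le r_{D-1},\qquad g\le\val_j(v)\le h_Da_D^{D-2}.
\]
The first chain gives $D=d+1$, and the two together give \eqref{eq:unb}.
\end{proof}

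\begin{proof}[Proof of Proposition~\ref{prop:worst}, first statement]
Fix an equilibrium. We give everyone a budget $b_i$, show that the budgets sum to at most $n\Lambda$, and then bound the amount by which losses exceed budgets.

\emph{Budgets.} If $d_i\le d$, let $y_i$ be the number of neighbors of $i$ with degree $d+1$. Define
\[
Q_i:=\begin{cases}a_{d+1}^{y_i}a_d^{d-y_i}&\text{if }d_i\le d,\\ a_d^{d+1}&\text{if }d_i=d+1,\end{cases}
\qquad b_i:=Q_i+g\max\{d,d_i\}.
\]
Let $m$ individuals have degree $d+1$. If $m=0$, then $\sum_ib_i=n\Lambda_d\le n\Lambda$. Otherwise the parameters are unbalanced, and Proposition~\ref{prop:degree} gives $m(d+1)=\sum_iy_i\le(n-m)d$. That is, $m(2d+1)\le nd$. For $d_i\le d$, convexity in $y_i$ gives $Q_i\le A_d+y_i\Delta/d$. By Lemma~\ref{lem:gap},
\[
\sum_ib_i\le n\Lambda_d+\frac{m(d+1)}d\Delta-m(h_dA_d-g)=n\Lambda_d+\frac{m(2d+1)}d(\Lambda-\Lambda_d).
\]
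So in both cases
\begin{equation}\label{eq:budget}
\sum_ib_i\le n\Lambda .
\end{equation}

\emph{Who can exceed a budget.} Let $t_i:=\max\{d-d_i,0\}$, and imagine giving $i$ an additional $t_i$ neighbors of degree $d$. Her product becomes
\begin{equation}\label{eq:pad}
\widehat P_i:=P_ia_d^{t_i}=Q_i\prod_{j\in N_i:\ d_j<d}\frac{a_{d_j}}{a_d}\le Q_i .
\end{equation}
For $d_i=d+1$, this identity uses Proposition~\ref{prop:degree}. With $f_i:=P_i-\widehat P_i-gt_i$, we have
\begin{equation}\label{eq:excess}
L_i-b_i=f_i-(Q_i-\widehat P_i)\le f_i\le t_i(h_dP_i-g),
\end{equation}
where the last step is Bernoulli's inequality. Let $C:=\{i:f_i>0\}$. Every $i\in C$ has $d_i\le d-1$ and $h_dP_i>g$. Two non-adjacent members of $C$ would want each other, so $C$ is a clique. In particular $|C|\le d_i+1\le d$ for $i\in C$.

\emph{The total excess.} If $|C|\le M$, then \eqref{eq:excess} gives $\sum_i(L_i-b_i)\le\kappa\mu_d\le\kappa^2p$. Suppose instead that $|C|>M$. Then $h_k=\mu_d/k$ for $k\ge M$. Take $i\in C$ and write $k=d_i\ge M$. There are two cases.
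\begin{itemize}
\item If $i$ does not want some non-neighbor, then $h_{d+2}P_i\le g$, because that person has degree at most $d+1$. So $L_i-b_i\le d(h_d-h_{d+2})=2\mu_d/(d+2)\le2\mu_d/|C|$.
\item If $i$ wants all her non-neighbors, then Lemmas~\ref{lem:all} and~\ref{lem:h}(c) give
\[
P_i\le a_{k+1}^k\le A_{k+1}+h_{k+1}\le A_d+\mu_d/|C|.
\]
Since $Q_i\ge A_d$, we get $L_i-b_i\le\mu_d/|C|$.
\end{itemize}
The total excess is then at most $2\mu_d\le2\kappa p$. In all cases $\sum_iL_i\le n\Lambda+2\kappa^2p$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:worst}, second statement]
We find an equilibrium with total loss at least $n\Lambda-5\mu_d$. If $d=n-1$, take the complete graph. So assume $d\le n-2$, and hence $r_{d+1}<g\le r_d$.

In any graph of maximum degree at most $d+1$, everyone of degree at least $d$ is settled. Indeed, $h_{d_i+1}P_i\le r_{d+1}<g$, and $h_{d_i+1}\le h_{d_\ell}$ for all $\ell\in N_i$. Condition (E1) holds in $d$-regular graphs and, in the unbalanced case, in $K_{d,d+1}$. By Lemma~\ref{lem:inc}, disjoint unions of these graphs are equilibria.

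Suppose that the parameters are unbalanced and that $n$ is even or $n\ge3d+2$. Write $n=s(2d+1)+n'$ with $s\ge0$, $n'$ even, and $d+1\le n'\le5d+2$. Take $s$ copies of $K_{d,d+1}$ and a $d$-regular graph on the remaining $n'$ people. By Lemma~\ref{lem:gap}, the total loss is $n\Lambda-n'(\Lambda-\Lambda_d)\ge n\Lambda-3\mu_d$.

In the remaining situations, the parameters are balanced or $n\le3d+1$. Thus $n(\Lambda-\Lambda_d)\le2\mu_d$, and it suffices to reach total loss $n\Lambda_d-3\mu_d$. If $nd$ is even, a $d$-regular graph does this. So let $n$ and $d$ be odd. By \eqref{eq:parity}, $(d-1)$-regular graphs satisfy (E1). Moreover,
\begin{equation}\label{eq:step}
\Lambda_d-\Lambda_{d-1}\le h_d .
\end{equation}
For $d=1$, the left side is $g-h_1\le0$. For $d\geq3$, the bound $g\le r_d$ shows that it is at most $a_d^{d-1}-a_{d-1}^{d-1}\le(d-1)(h_{d-1}-h_d)\le h_d$.

\emph{Case 1: $n\ge3d+2$.} The parameters are then balanced. Take a clique on $d$ people and a $d$-regular graph on the other $n-d$. A pair violating (E2) would have one member in each part. Neither gains by a substitution, so we would need $h_{d+1}A_{d-1}>g$ and $h_dA_d>g$. As $A_{d-1}\le a_{d+1}^{d-1}$, these imply \eqref{eq:unb}, a contradiction. So this is an equilibrium, and its total loss is at least $n\Lambda_d-\mu_d$ by \eqref{eq:step}.

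\emph{Case 2: $n\le3d$ and $h_dA_{d-1}\le g$.} In a $(d-1)$-regular graph everyone is settled, so it is an equilibrium. Its total loss is at least $n\Lambda_d-3\mu_d$ by \eqref{eq:step}.

\emph{Case 3: $n\le3d$ and $h_dA_{d-1}>g$.} Let $G^\pm$ be a graph in which one vertex $v$ has degree $d\pm1$ and all others have degree $d$. To construct it, start from the circulant graph on $\mathbb Z_n$ with differences $1,\dots,(d-1)/2$. Then add $(n\pm1)/2$ alternate edges of the Hamilton cycle with difference $(n-1)/2$. Consider the condition
\begin{equation}\label{eq:dagger}
h_dA_d>g\qquad\text{and}\qquad h_{d+1}a_d^{d-1}>g .
\end{equation}
If it holds, $G^+$ satisfies (E1), since these are the smallest link values of $v$ and of her neighbors. Everyone is settled, so $G^+$ is an equilibrium. Here $L_v\ge\Lambda_d-h_d$, and all other losses are at least $\Lambda_d$.

If \eqref{eq:dagger} fails, take $G^-$. All link values are at least $h_dA_{d-1}>g$. A pair violating (E2) would consist of $v$ and a non-neighbor. Neither gains by a substitution, and both gain by an addition only if \eqref{eq:dagger} holds. So $G^-$ is an equilibrium. Here $L_v=\Lambda_d+r_d-g\ge\Lambda_d$. Each of the $d-1$ neighbors of $v$ has loss at least $\Lambda_d-(h_{d-1}-h_d)$, and everyone else has loss $\Lambda_d$. For either graph, the total loss is at least $n\Lambda_d-h_d$.
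\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:opt}]
The sequences $B_k:=\min_{0\le\ell\le k}A_\ell$ and $w_k:=-\log a_k$ are nonincreasing, and $-\log B_k\ge kw_k$. Apply the tangent inequality $e^{-x}\ge B(1-\log B-x)$ with $B=B_{d_i}$ and $x=\sum_{j\in N_i}w_{d_j}$. This gives
\[
P_i\ge B_{d_i}+B_{d_i}\sum_{j\in N_i}(w_{d_i}-w_{d_j}).
\]
Summing over $i$,
\[
\sum_iP_i\ge\sum_iB_{d_i}+\sum_{ij\in E}(B_{d_i}-B_{d_j})(w_{d_i}-w_{d_j})\ge\sum_iB_{d_i}.
\]
Since $B_{d_i}+gd_i\ge\min_{\ell\le n-1}\Lambda_\ell$, every network has welfare at most $nU^*$.

Choose $k\le n-1$ with $U_k=U^*$. If $nk$ is even, a $k$-regular graph attains the bound. Otherwise $1\le k\le n-2$. From $\Lambda_k\le\Lambda_{k-1}\le a_k^{k-1}+g(k-1)$ we get $r_k\ge g$, so $k\le d$. A $k$-regular graph on $n-1$ people and one isolated person fall short of $nU^*$ by at most $q(1-A_k)\le q\mu_k\le\kappa qp$.

In the PNG, $\Lambda_1\le\Lambda_0$, and $\Lambda_k$ is nondecreasing for $k\ge1$ by Lemma~\ref{lem:h}(c). Hence $U^*=U_1$.
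\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:png}]
Let $\mathrm{OPT}$ be the maximum welfare and $\mathrm{EQ}$ the minimum equilibrium welfare. Lemma~\ref{lem:inc}(a) gives $\mathrm{EQ}\ge np$ and $W\ge p$, and also $U^*\ge U_0\ge p$. By Propositions~\ref{prop:worst} and~\ref{prop:opt},
\[
1-\frac\kappa n\le\frac{\mathrm{OPT}}{nU^*}\le1,\qquad 1-\frac{5\kappa}n\le\frac{nW}{\mathrm{EQ}}\le1+\frac{2\kappa^2}n .
\]
The product of the two middle terms is $\PoA\cdot W/U^*$, which proves the theorem. In the PNG we have $\kappa=1$ and $U^*=U_1$, and \eqref{eq:parity} holds by Lemma~\ref{lem:h}(d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
(a) We keep the notation of \eqref{eq:budget}--\eqref{eq:excess}. By those formulas, it suffices to show
\begin{equation}\label{eq:goal}
\sum_{i\in C}f_i\le\sum_j(Q_j-\widehat P_j).
\end{equation}
In words, the excess of each member of $C$ must be offset by what her low degree gives to her neighbors. Assume $C\neq\emptyset$. Its members satisfy $1\le d_i\le d-1$, so $d\ge2$. For $i\in C$, put
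\[
x_i:=1-\frac{a_{d_i}}{a_d},\qquad\text{so that}\qquad d_ix_i=\frac{p\,t_i}{d-p}=\frac{t_ih_d}{a_d}.
\]
Fix $j$ and let $S=N_j\cap C$. Since $S\cup\{j\}$ is a clique, each $i\in S$ has $d_i\ge|S|$. Hence $(|S|-1)x_i\le\frac{d-2}{d-1}$: this is trivial if $|S|=1$, and otherwise it follows from $t_i\le d-2$ and $\frac p{d-p}\le\frac1{d-1}$. Bonferroni's inequality now gives
\[
1-\prod_{i\in S}(1-x_i)\ge\sum_{i\in S}x_i\Big(1-\frac12\sum_{\ell\in S\setminus\{i\}}x_\ell\Big)\ge\beta\sum_{i\in S}x_i,\qquad\beta:=\frac d{2(d-1)} .
\]
Let $R:=(h_d/a_d)\min_jQ_j$. Summing over $j$ and using \eqref{eq:pad}, we get $\sum_j(Q_j-\widehat P_j)\ge\beta R\sum_{i\in C}t_i$. By \eqref{eq:excess}, inequality \eqref{eq:goal} follows once we prove
\[
h_dP_i\le g+\beta R\qquad\text{for all }i\in C .
\]
If nobody has degree $d+1$, then $R=r_d\ge g$. Otherwise $R=h_dA_d\ge g$, by Proposition~\ref{prop:degree}.

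If $i$ does not want some non-neighbor, then $h_{d+2}P_i\le g$. So $h_dP_i\le(1+2/d)g\le g+\beta R$, as $\beta\ge2/d$. If $i$ wants all her non-neighbors, then by Lemma~\ref{lem:all} all degrees are at most $d_i+1\le d$. Thus $R=r_d$ and $P_i\le a_{d_i+1}^{d_i}\le\frac e2e^{-p}$, by Lemma~\ref{lem:h}(e). The same lemma and $g>r_{d+1}$ give
\[
\frac{g+\beta r_d}{h_d}\ge\Big(\frac d{d+1}+\frac d{2(d-1)}\Big)e^{-p}\ge\frac75e^{-p}>\frac e2e^{-p}.
\]
The middle inequality is equivalent to $d^2-5d+14\ge0$. This proves (a).

(b) The hypothesis says that $h_{d+2}>g$, so an isolated individual in an equilibrium wants everyone. By Lemma~\ref{lem:all}, the network is then a matching. Since $n$ is even, there is a second isolated individual, and the two violate (E2). Hence (a) applies to all equilibria. Its bound is attained by a $d$-regular graph in the balanced case, and by disjoint copies of $K_{d,d+1}$ in the unbalanced case. The maximum welfare is $nU_1$ by Proposition~\ref{prop:opt}.

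Finally, if $d\ge4/p$, then $\gamma(d+2)/(qp)\le(1+2/d)(1-p/2)<1$, as claimed after the theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:parity}]
Here $g=0.07$, $h_1=0.99$, and $h_k=1.98/k$ for $k\ge2$. We have $r_3>0.076$, $r_4<0.064$, $r_5<0.053$, and $r_k\le0.33e^{-1.65}<0.064$ for $k\ge6$. So $d=3$ for $n\ge4$. The parameters are balanced because $h_3A_3<0.026$. Also $U^*=U_1>U_3$, because $\Lambda_1=0.08$ and $\Lambda_k\ge0.14$ for $k\ne1$. Theorem~\ref{thm:main} gives the limit along even $n$.

In an equilibrium, all degrees are at most $3$. A person with a neighbor of degree at most $2$ would value any other link at no more than $0.01$, so she has degree $1$. It follows that each component is a single vertex, a single edge, or a $3$-regular graph. If $n$ is odd, someone is therefore isolated. She and any other isolated person would want each other. So would she and any person of degree $3$, since $h_4>g$ and $h_1>h_3$. The only candidate is thus a matching that misses one person. It is an equilibrium, because a matched person accepts no $z\le h_1$. Its average utility tends to $U_1=U^*$.
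\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hetero}]
\emph{Degrees are bounded.} The marginal benefit of a link $ij$ to $i$ is the probability that $i$ draws nothing and $j$ alone supplies her. These events are disjoint for different $j$. So if $d_i>D_0$, one of $i$'s links brings her less than $\gamma$. It also brings its other endpoint less than $\gamma$, by the choice of $D_0$. Deleting it helps both and harms nobody. Thus equilibria and efficient networks have degrees at most $D_0$. Counting the edges between each pair of classes shows that their vectors of profile frequencies lie in $\F$.

\emph{Every rational $x\in\F$ comes from a network.} Choose $N'$ so that all $N'x_\sigma$ are even integers, and create $N'x_\sigma$ vertices with profile $\sigma$. Give such a vertex $\nu_t(\sigma)$ half-edges labeled $(c(\sigma),t)$. The constraints of $\F$ let us pair the half-edges labeled $(s,t)$ with those labeled $(t,s)$; for $s=t$ their number is even. This produces a multigraph, possibly with loops, which we make simple by a standard cyclic lift. Orient its edges and number them $1,\dots,T$. Replace each vertex $v$ by vertices $(v,z)$, $z\in\mathbb Z_{2T+1}$. For edge number $\ell$ from $v$ to $v'$, join $(v,z)$ to $(v',z+\ell)$ for all $z$. The residues $\pm1,\dots,\pm T$ are distinct and nonzero, so the graph is simple. It has frequencies $x$, as does any disjoint union of copies of it.

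\emph{Equilibria correspond to $\Feq$.} The proof of Lemma~\ref{lem:inc} applies with type-dependent $h$ and $g=\gamma/q_\theta$. Under (E1), a profile is stable exactly when its owner is settled. So a network in which all profiles are stable is an equilibrium. Conversely, in an equilibrium, the members of one class with unstable profiles must be pairwise adjacent, so there are at most $D_0+1$ of them. Hence every limit point of equilibrium frequency vectors, as $n\to\infty$, lies in $\Feq$.

The polytope $\Feq$ is nonempty. For each type, let $k$ be the largest positive integer with $q_\theta h_{\theta,k}(1-h_{\theta,k})^{k-1}\ge\gamma$, or $k=0$ if there is none. A clique of $k+1$ people of that type has stable profiles, and we can mix these cliques in the proportions $\pi_\theta$. Stable profiles have utility at least $1-q_\theta>0$, so the denominator in the theorem is positive.

By compactness, $\limsup\PoA$ is at most the stated ratio. Both polytopes have rational vertices, so both programs have rational optimal solutions. Realize these by networks, and let $N$ be a common multiple of their sizes. For every multiple of $N$, an equilibrium exists and $\PoA$ is at least the stated ratio.
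\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cross}]
We have $d\to\infty$, so $A_d\to e^{-p}$, and both $dr_d$ and $dr_{d+1}$ tend to $pe^{-p}$. By Lemma~\ref{lem:gap}, $W=1-qe^{-p}-\gamma d+o(1)$. If $d\le n-2$, then $r_{d+1}<g\le r_d$ gives $\gamma d=qpe^{-p}+o(1)$, and $\gamma d\le\gamma n$. If $d=n-1$, then $\gamma d=\gamma n+o(1)$, and $\gamma d\le qdr_d=qpe^{-p}+o(1)$. Either way, $\gamma d=\min\{n\gamma,qpe^{-p}\}+o(1)$. Since $W\ge p$, the result follows from Corollary~\ref{cor:png}.
\end{proof}

\end{document}
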